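\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Ball-likeness of self-affine tiles is undecidable]
{Ball-likeness of self-affine tiles in $\R^d$ is undecidable for $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recognition problem for self-affine manifolds, which goes back to Gelbrich. From a word $w$ in a finitely presented group we compute a self-similar lattice tile in $\R^4$ whose boundary is a topological $3$-sphere. By using a family of polyhedra which we call obstacles, together with the flattening theorem of Freedman and Quinn, we show that the tile is a tame ball if $w=1$ and is not a manifold if $w\ne1$. Hence, for every $d\ge4$, no algorithm decides whether an integral self-affine tile in $\R^d$ is a tame ball, a ball, or a manifold.
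\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Fix a $d\times d$ integer matrix $A$ whose eigenvalues all lie outside the closed unit disk, and a \emph{digit set} $\D\subset\Z^d$ with $|\det A|$ elements. By \cite{Hut}, exactly one nonempty compact set $T=T(A,\D)$ satisfies $AT=T+\D$, namely
\[
T=\Big\{\sum\nolimits_{k\ge1}A^{-k}d_k:\ d_k\in\D\Big\}.
\]
If its interior $T^\circ$ is nonempty, $T$ is called an \emph{integral self-affine tile}. This happens whenever $\D$ is a complete residue system modulo $A\Z^d$; see \cite{LW} for the basic theory. A \emph{ball} is a set homeomorphic to the closed unit ball of $\R^d$. It is \emph{tame} if some homeomorphism of $\R^d$ carries it onto the unit ball.

Much of the work on the topology of tiles is directed at the following question. It goes back to Gelbrich \cite{Gel}; see the introduction of \cite{CT} and \cite[Question 1.2]{DLN}.

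\begin{ques}\label{ques}
Is there a method that determines from $A$ and $\D$ whether $T(A,\D)$ is a ball, or more generally a manifold with boundary?
\end{ques}

In the plane, disk-likeness is governed by the neighbors of the tile and by the connectedness of its interior \cite{BW,LRT}. In $\R^3$, Conner and Thuswaldner \cite{CT} gave sufficient conditions for ball-likeness that a computer can check, and they extended parts of their theory to higher dimensions. They also found a tile in $\R^3$ that is bounded by a wild sphere. Thuswaldner and Zhang \cite{TZ1,TZ2} proved that large families of tiles in $\R^3$ with collinear digits have spherical boundary or are balls. In arbitrary dimension, Kamae, Luo and Tan \cite{KLT} constructed a family of tame balls. Deng, Liu and Ngai, continuing \cite{R3}, answered Question \ref{ques} completely for a class of triangular matrices.

\begin{thm}[Deng--Liu--Ngai \cite{DLN}]\label{thmDLN}
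Let $d\ge2$. Suppose that $A$ has integer diagonal entries $p_1,\dots,p_d$ with $|p_j|\ge2$, that its last column is $(-s_1,\dots,-s_{d-1},p_d)$, and that its other entries vanish. Let $\D=\prod_j\{0,\dots,|p_j|-1\}$. Then $T$ is a tame ball if and only if $T^\circ$ is connected, and this holds if and only if $|s_j|<|p_j(p_j-\sign p_d)|$ for all $j<d$.
\end{thm}

It is natural to hope that criteria of this kind can be extended to all tiles. The purpose of this paper is to show that they cannot when $d\ge4$. Our main result is the following.

\begin{thm}\label{thmmain}
Let $d\ge4$. For each of the properties below, there is no algorithm which, given an integer $N\ge2$ and a complete residue system $\D$ of $\Z^d$ modulo $N$, decides whether $T=T(NI_d,\D)$ has that property:
\begin{enumerate}
\item $T$ is a tame ball;
\item $T$ is a ball;
\item $T$ is a topological manifold with boundary;
\item $T^\circ$ is simply connected.
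\end{enumerate}
\end{thm}

We derive it from a more precise statement. This shows that in $\R^4$ the problem remains undecidable when the boundary is known to be a sphere and the number of neighbors is bounded.

\begin{thm}\label{thmword}
There is an algorithm which, given a finite presentation of a group $G$ and a word $w$ in its generators, produces an integer $N\ge2$ and a complete residue system $\D$ of $\Z^4$ modulo $N$ such that $T=T(NI_4,\D)$ has the following properties.
\begin{enumerate}
\item The sets $T+z$, $z\in\Z^4$, tile $\R^4$, and $T$ meets at most $62$ other tiles. Moreover, $T^\circ$ is connected and $\pt T$ is homeomorphic to $S^3$.
\item If $w=1$ in $G$, then $T$ is a tame ball.
\item If $w\ne1$ in $G$, then $T^\circ$ contains arbitrarily small loops that are not null-homotopic in $T^\circ$.
\end{enumerate}
\end{thm}

Undecidable properties of fractals were found earlier by Dube \cite{Dube} and by Jolivet and Kari \cite{JK}. Their proofs encode the Post correspondence problem by means of maps with different linear parts, which are not available here. Theorem \ref{thmmain} also differs from its analogue for polyhedra. S.~P.~Novikov's theorem that spheres cannot be recognized (see \cite{VKF}) begins in dimension five. In dimension four one \emph{can} decide whether a finite simplicial complex is a manifold, by the recognition of the $3$-sphere \cite{Tho} and the Poincar\'e conjecture. All the polyhedral approximations of our tiles are balls, and the word $w$ affects only the limit.

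We now outline the proof of Theorem \ref{thmword}. Each cell of a fixed lattice tiling is given an \emph{obstacle}, a polyhedron spread through the neighboring cells. The obstacle is pierced by copies of a $2$-complex $K_w$, and a singular disk can pass through these holes exactly when $w=1$. We choose the digits so that each tile grows trees of small tiles along its obstacle. Trees do not change the topology of the approximations, and a length estimate shows that the limit boundary is a sphere. However, many gaps between the branches are only one small tile wide, and the obstacles of the small tiles reach across them. If $w\ne1$, a loop that links an obstacle therefore links the obstacles of every later generation, and so it cannot be contracted. If $w=1$, small loops can be contracted through the holes, and the following theorem applies.

\begin{thm}[Freedman--Quinn, Brown]\label{thmflat}
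Let $S\subset\R^4$ be homeomorphic to $S^3$. Suppose that for every $\ep>0$ there is $\delta>0$ such that each loop in $\R^4\setminus S$ of diameter less than $\delta$ is null-homotopic in a subset of $\R^4\setminus S$ of diameter less than $\ep$. Then some homeomorphism of $\R^4$ carries $S$ onto the unit sphere.
\end{thm}

Indeed, $S$ is locally flat by \cite[Section 9.3]{FQ} (see also \cite{Qui}), and a locally flat sphere is flat by \cite{Br1,Br2}.

The idea of making a sphere wild by sending feelers toward a linked limit set is due to Antoine and Alexander \cite{Ale}. Blankinship \cite{Bla} carried it to higher dimensions. The comparison of a tile with a polyhedral model through successive iterations is modeled on \cite{CT,DLN}.

The paper is arranged as follows. Section \ref{S:prelim} fixes notation and proves two lemmas on loops. The obstacle is built in Section \ref{S:obstacle} and the digit set in Section \ref{S:digits}. Section \ref{S:key} describes one iteration. Theorems \ref{thmmain} and \ref{thmword} are proved in Section \ref{S:proof}. Section \ref{S:final} contains a further consequence and the cases that we leave open.

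\section{Notation and preliminaries}\label{S:prelim}

\subsection{Cells and columns}
We regard $\R^4$ as $\CC\times\R^2$. Put
\[
\omega:=e^{\pi i/3},\qquad \Lambda:=\Z+\Z\omega,\qquad L:=\Lambda\times\Z^2,
\]
and identify $t\in\Lambda$ with $(t,0)\in L$. A linear map taking $L$ onto $\Z^4$ commutes with multiplication by $N$, so we may prove Theorem \ref{thmword} with $L$ in place of $\Z^4$.

Let $H\subset\CC$ be the closed Voronoi hexagon of $0$ in $\Lambda$, and let $\Theta$ be the larger closed hexagon with vertices $1,\omega,\dots,\omega^5$. Put
\[
M:=H\times[0,1]^2,\qquad H^*:=H\times\R^2 .
\]
The \emph{cells} $M+z$, $z\in L$, form a face-to-face tiling. An \emph{open face} is the relative interior of a face of any dimension from $0$ to $4$. Each cell has diameter less than $2$, disjoint cells are more than $1/2$ apart, and cells that meet pairwise have a common point. For $X\subset L$ we write $[X]:=M+X$ and $X^c:=L\setminus X$.

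The \emph{column} of $z=(t,q)\in L$ is $\CC\times(q+[0,1]^2)$. A set is \emph{periodic} if it is invariant under $\{0\}\times\Z^2$. For a periodic set $Z$, let $Z_z$ be the part of $Z+t$ in the column of $z$. For $F\subset L$ put
\[
Z_F:=\bigcup_{z\in F}Z_z,\qquad F^+:=F+\big(\{0\}\times\{-1,0,1\}^2\big).
\]

We write $B(x,r)$ for an open Euclidean ball. The letter $C$ denotes positive constants that are \emph{absolute}, that is, independent of $G$, $w$ and $N$. Their values may change from line to line. Our reference for piecewise linear (PL) topology is \cite{RS}.

\subsection{Two lemmas on loops}
A loop is \emph{linked} with a closed set $S\subset\R^4$ if it misses $S$ and is not null-homotopic in $\R^4\setminus S$. An open set is \emph{$\delta$-thin} if it has a cover by open sets of diameter less than $\delta$ such that no point lies in more than two of them. The first lemma passes linking from one set to another under a purely local hypothesis.

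\begin{lem}\label{lemthin}
Let $S,K\subset\R^4$ be closed. Suppose that $B(x,7\delta)\setminus K$ is $\delta$-thin whenever $\dist(x,S)\le3\delta$. Let $\mu$ be a loop that misses $K$ and satisfies $\dist(\mu,S)>10\delta$. If $\mu$ is linked with $S$, then it is linked with $K$.
\end{lem}

\begin{proof}
Suppose that $\mu$ extends to a map $f:\DD\to\R^4\setminus K$ of a closed square $\DD$. We will change $f$ so that it misses $S$.

\smallskip\noindent\textbf{Claim.} \emph{Let $E\subset\DD$ be a continuum with $\diam f(E)<\delta$ and $\dist(f(E),S)\le3\delta$. Then $E$ is enclosed by a polygonal Jordan curve $J\subset\DD^\circ$ with $\diam f(J)<\delta$ and $\dist(f(J),f(E))\ge4\delta$.}

\smallskip
Choose $x\in f(E)$ with $\dist(x,S)\le3\delta$, and a cover of $B(x,7\delta)\setminus K$ as in the definition of thinness. Call a member \emph{inner} if it meets $B(x,5\delta)$, and \emph{outer} otherwise. Take a subordinate partition of unity, and let $\theta$ be the sum of the functions of the inner members. Then $\theta=1$ on $B(x,5\delta)\setminus K$ and $\theta=0$ outside $B(x,6\delta)$. Extend $\theta$ by zero to $\R^4\setminus K$.

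The function $\theta\circ f$ equals $1$ on $E$ and $0$ on $\pt\DD$. A regular level near $1/2$ of a close PL approximation therefore contains a Jordan curve $J$ that encloses $E$ and on which $0<\theta\circ f<1$. Every point of $f(J)$ lies in the intersection of an inner member and an outer member. These intersections are pairwise disjoint open sets, so $f(J)$ lies in one of them. The claim follows.

Start from a point of $f^{-1}(S)$ and apply the claim as long as possible. We get nested curves. By the uniform continuity of $f$, the distances between consecutive curves are bounded below, so the process stops. By compactness, $f^{-1}(S)$ is thus covered by the interiors of finitely many polygonal disks $\Delta_1,\dots,\Delta_m\subset\DD^\circ$ with
\[
\diam f(\pt\Delta_j)<\delta,\qquad \dist(f(\pt\Delta_j),S)>3\delta .
\]
We may assume that no $\Delta_j$ contains another. Then any $\pt\Delta_i$ that meets $\Delta_j$ also meets $\pt\Delta_j$. So, if $x_j\in f(\pt\Delta_j)$, the map $f$ sends $\Delta_j\cap\bigcup_i\pt\Delta_i$ into the convex set $B(x_j,2\delta)$, which misses $S$.

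Each of the finitely many components of $\bigcup_i\Delta_i\setminus\bigcup_i\pt\Delta_i$ lies in some $\Delta_j$. By Tietze's theorem we can redefine $f$ on it with values in $B(x_j,2\delta)$, keeping the boundary values. The new map extends $\mu$ and misses $S$.
\end{proof}

Let $\Sigma$ be a torus with an open disk removed. Write $[g,h]=ghg^{-1}h^{-1}$. Let $K_w$ be the $2$-complex of the presentation obtained from that of $G$ by adding three generators $s,a,\gamma$ and the relation
\[
\gamma=\big[a,[w,s]\big].
\]
We also write $\gamma$ for the corresponding circle in $K_w$. If $w=1$ in $G$, then $\gamma$ is null-homotopic in $K_w$. The next lemma uses a classical wreath product argument; compare \cite{NN}.

\begin{lem}\label{lemattach}
Let $(P,P_0)$ be $(\Sigma,\pt\Sigma)$, or $(\Sigma\times S^1,\pt\Sigma\times S^1)$, or $(K_w,\gamma)$ with $w\ne1$. Attach $P$ to a CW complex $E$ along a map $P_0\to E$. Then a loop in $E$ that is null-homotopic in $E\cup P$ is null-homotopic in $E$.
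\end{lem}

\begin{proof}
We may assume that $E$ is connected. Put $\Gamma=\pi_1(E)$. In the first two cases let $\Gamma_1=\Z$ and let $j$ be a generator. In the third case let $\Gamma_1=G*\langle s\rangle$ and $j=[w,s]$. In each case $j$ has infinite order.

Let $\Gamma_1$ act by left translation on the group $\Gamma^{\Gamma_1}$ of all functions $\Gamma_1\to\Gamma$. Embed $\Gamma$ in $\Gamma^{\Gamma_1}\rtimes\Gamma_1$ as the constant functions. Given $x\in\Gamma$, define a function $a$ by $a(j^kr)=x^k$, where $r$ runs through representatives of the cosets $\langle j\rangle r$. Then $[a,j]=x$, and both $a$ and $j$ commute with the centralizer of $x$ in $\Gamma$.

Take for $x$ the image of $\pt\Sigma$ or of $\gamma$. In the second case the image of the factor $S^1$ centralizes $x$. By van Kampen's theorem, the embedding of $\Gamma$ extends to a homomorphism on $\pi_1(E\cup P)$. Hence $\Gamma\to\pi_1(E\cup P)$ is injective.
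\end{proof}

\section{Construction of an obstacle}\label{S:obstacle}

\subsection{A fine net}
Take the interior of the union of $H^*$ and its six neighbors $H^*+\omega^k$. Remove from it all faces of dimension at most $1$ and all $2$-faces that are not contained in $H^*$. Call the resulting open set $\Omega$. Every open face in $\Omega\setminus H^*$ has dimension $3$ or $4$, and has an open facet in $\Omega\cap\pt H^*$.

Put $\delta_0:=1/200$. The set $(1.1\,\Theta)\times\R^2$ lies in the interior of the union of $H^*$ and its neighbors. Triangulate it periodically with mesh less than $\delta_0/3$, and move the vertices slightly and periodically into general position. Let $Z^0$ be the $2$-skeleton. Then
\begin{equation}\label{eqnet}
B(x,7\delta_0)\setminus Z^0\ \text{ is $\delta_0$-thin whenever }\ \dist(x,\Theta\times\R^2)\le3\delta_0 .
\end{equation}
Indeed, such a ball lies in the interior of the triangulated region. As a cover we use the open $4$-simplices, together with the open bipyramids that join each tetrahedron to the barycenters of the two adjacent $4$-simplices.

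General position gives the following. Each triangle of $Z^0$ projects injectively to the factor $\R^2$. The set $Z^0$ misses the $1$-faces and crosses the $2$-faces transversally at isolated points. Those crossing points whose second coordinate is not in $\Z^2$ have distinct second coordinates. Finally, the translates $Z^0+t$, $t\in\Lambda$, meet each other only in isolated transverse double points, which lie in the interiors of triangles and of cells.

\subsection{Separating the translates}

\begin{lem}\label{lemZ}
There is a periodic $2$-dimensional polyhedron $Z\subset\Omega$, closed in $\R^4$, with the following properties.
\begin{enumerate}
\item The translates $Z+t$, $t\in\Lambda$, are pairwise disjoint. They meet the boundaries of the cells in dimension at most $1$.
\item For each open face $\tau\subset\Omega\setminus H^*$, every component of $Z\cap\overline\tau$ meets $H^*$.
\item $Z+1$ contains a $2$-sphere lying in $M^\circ$.
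\item There is a constant $C$ such that, for finite $F\subset L$, every loop $\mu$ that is linked with $Z^0_F$ and satisfies $\dist(\mu,F)\ge C$ is linked with $Z_F$.
\end{enumerate}
\end{lem}

\begin{proof}
We change $Z^0$ in three steps and check that each step preserves linking in the sense of (4). All changes commute with the translations in $L$.

\smallskip\noindent\textbf{Step 1. Moving $Z^0$ into $\Omega$.}
A point of $Z^0\setminus\Omega$ lies in an open $2$-face of one of two kinds. The first kind is a hexagon $H+\omega^k$ times a point of $\Z^2$. The second is the common side of two such hexagons times a side of a unit square. Let $\Pi$ be the affine plane spanned by this face.

Join the point to the interior of $H^*$ by an arc in $\Pi$ along which the second coordinate is constant. For the first kind, the arc runs through $H+\omega^k$ and crosses the side shared with $H$. For the second kind, it runs along the common side and continues a little beyond the vertex of $H$. Each plane $\CC\times\{q\}$ meets $Z^0+\Lambda$ in a discrete set. So we can choose the arcs and their $L$-translates pairwise disjoint, meeting $Z^0+\Lambda$ only in their initial points.

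Slide each initial point to the other end of its arc by a PL homeomorphism that is supported in a thin neighborhood of the arc and preserves both $\Pi$ and the second coordinate. The points of this neighborhood outside $\Omega$ all lie in $\Pi$, and the moved sheet meets $\Pi$ only at the end of the arc. Thus $Z^0$ is moved into $\Omega$. Follow this by a very small generic translation in the direction of $\CC$, so that no triangle lies in the boundary of a cell. Let $\psi$ be the composite homeomorphism and put $Z^1:=\psi(Z^0)$.

The translates of $Z^1$ still meet only in transverse double points inside cells, and $Z^1_F=\psi(Z^0_F)$. Since $\psi$ moves points a bounded distance, a loop $\mu$ far from $F$ is homotopic to $\psi(\mu)$ in the complement of $Z^1_F$. So linking is preserved.

\smallskip\noindent\textbf{Step 2. Removing the double points.}
Put $I=[-1,1]^2$. Around each double point choose a small PL chart $I\times I$, inside a cell, in which the two sheets are $A_1=I\times\{0\}$ and $A_2=\{0\}\times I$. Let $P=\frac12(I\times I)$. Let $A_2'$ be the oriented surface obtained from $A_2$ by adding an unknotted handle in $P^\circ$. Let $\nu$ be a thin open regular neighborhood of $A_2'\cap P$ in $P$; it is the product of $\Sigma$ and an open disk. Put
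\[
A_1':=(A_1\setminus P)\cup(P\setminus\nu).
\]
Replacing $A_1,A_2$ by the disjoint sets $A_1',A_2'$ turns $Z^1$ into a polyhedron $Z^2\subset\Omega$ with disjoint $\Lambda$-translates.

We pass from $Z^1_F$ to $Z^2_F$ one double point at a time. Suppose first that only $A_2$ belongs to $Z^1_F$. The space $P\setminus A_2$ is homotopy equivalent to a circle. The linking number with $A_2'$ extends the generator of $H^1(\pt P\setminus A_2)$ to $P\setminus A_2'$. Hence the identity of $\pt P\setminus A_2$ extends to a map $P\setminus A_2'\to P\setminus A_2$. This map turns a singular disk that misses the new set into one that misses the old set.

Suppose next that $A_1$ belongs to $Z^1_F$. A distant loop linked with the old set is linked with its union with $P$. The complement of the new set arises from the complement of this union by attaching $\nu$ if $A_2$ is absent, and $\nu\setminus A_2'$ if $A_2$ is present. Up to homotopy these are the first two attachments of Lemma \ref{lemattach}. So linking is preserved in all cases.

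\smallskip\noindent\textbf{Step 3. Returning to dimension two.}
Take an $L$-invariant triangulation of $\R^4$ in which the cells and $Z^2$ are subcomplexes, and replace $Z^2$ by its $2$-skeleton. The complement of a subcomplex deformation retracts onto the union of the dual cells of the remaining simplices. Up to homotopy, we have therefore attached only $0$-cells and $1$-cells to the complement of $Z^2_F$. This preserves linking.

Add a small $2$-sphere, and its periodic copies, to obtain (3). To obtain (2), join each component of the intersection with $\overline\tau$ to $\Omega\cap\pt H^*$ by a polygonal arc through $\tau$, first for the $3$-faces and then for the $4$-faces. The other translates meet $\tau$ in codimension at least $2$, so arcs in general position preserve (1). These additions do not affect (4).
\end{proof}

\subsection{Inserting the word}\label{S:word}
Fix an $L$-invariant triangulation of $\R^4$ in which the cells and $Z$ are subcomplexes. Write $\sigma^*$ for the dual cell of a simplex $\sigma$. For every triangle $\sigma$ of $Z+\Lambda$ choose a small PL ball $R_\sigma\cong I\times I$ around its barycenter, with
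\[
R_\sigma\cap\sigma=I\times\{0\},\qquad R_\sigma\cap\sigma^*=\{0\}\times I .
\]
We take these balls $L$-invariantly, pairwise disjoint, inside open cells, and so that $R_\sigma$ meets no other triangle or dual $2$-cell. So far nothing depends on $G$ or $w$.

Choose a PL map $K_w\to I\times I$ in general position that takes $\gamma$ homeomorphically onto $\{0\}\times\pt I$ and takes all other points into the interior. Its only singularities are finitely many double points. Let $K_\sigma\subset R_\sigma$ be its image. Relative to $\gamma$, this image is homotopy equivalent to the wedge of $K_w$ and some circles. Let $\nu_\sigma$ be a thin open regular neighborhood of $K_\sigma$ in $R_\sigma$, the same in every chart. The \emph{obstacle} is the periodic polyhedron
\[
Y:=\Big(Z\cup\bigcup_{\sigma\subset Z}R_\sigma\Big)\setminus\bigcup_{\sigma\subset Z}\nu_\sigma\ \subset\ \Omega .
\]
Its $\Lambda$-translates are disjoint. Since $K_\sigma$ is $2$-dimensional, $R_\sigma\setminus\nu_\sigma$ is connected, and it contains $\pt I\times\{0\}$. So $Y$ also satisfies Lemma \ref{lemZ}(2).

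In the dual $2$-skeleton, replace each disk $R_\sigma\cap\sigma^*$ by $K_\sigma$, and call the result $W$. For $X\subset L$, let $W(X)\subset W$ be the part formed by the (modified) dual cells of the simplices not contained in $[X^c]$. The set $W$ misses $Y+\Lambda$, and $W(X)$ misses $[X^c]$. There are only finitely many local configurations modulo $L$. Hence there is a rational $\eta\in(0,1/10)$ such that, for all $X\subset L$ and $t\in\Lambda\setminus\{0\}$, the four distances
\begin{equation}\label{eqeta}
\begin{gathered}
\dist(W,Y+\Lambda),\qquad \dist(W(X),[X^c]),\\
\dist(Y,Y+t),\qquad \dist(Y,\R^4\setminus\Omega)
\end{gathered}
\end{equation}
are at least $3\eta$.

\begin{lem}\label{lemY}
\begin{enumerate}
\item If $w=1$, there is a map from the dual $2$-skeleton to $W$ that fixes the dual $1$-skeleton and sends each dual $2$-cell into its modification.
\item Let $w\ne1$ and let $F\subset L$ be finite. If a loop is linked with $Z_F$ and misses the balls $R_\sigma$ with $\sigma\subset Z_F$, then it is linked with $Y_F$.
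\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\gamma$ is null-homotopic in $K_w$. In (2), the loop is linked with the union of $Z_F$ and these balls. Up to homotopy, the complement of $Y_F$ is obtained from the complement of that union by attaching copies of $K_w$ along $\gamma$, and some circles. Now apply Lemma \ref{lemattach} repeatedly.
\end{proof}

\section{Construction of the digit set}\label{S:digits}

Let $N$ be a large multiple of $300$. The images of cells and faces under multiplication by $N$ are called \emph{large cells} and \emph{large faces}. We will give each cell $M+z$ a label $\lambda(z)\in L$, and the digits will be the points with label $0$.

\subsection{Base labels, blocks and necks}\label{S:blocks}
For $v\in\Lambda$, let $\lambda_0(v)$ be the unique $t\in\Lambda$ such that $v+\ep\in N(H+t)$ for all small real $\ep>0$. The \emph{base label} of the cell $M+(v,q)$ is
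\[
\big(\lambda_0(v),\lfloor q/N\rfloor\big),
\]
where the integer part is taken in each coordinate.

In $\CC$, the unions of the hexagons $H+v$ with constant $\lambda_0(v)$ are disks. They are separated by zigzag arcs that follow the sides of the large hexagons periodically, and three arcs meet near each vertex. The local shapes do not depend on $N$. Straightening these arcs and dividing by $N$, we get a PL homeomorphism $\beta$ of $\R^4$ that carries the union of the cells with base label $z$ onto $M+z$ and satisfies
\begin{equation}\label{eqbeta}
|\beta(y)-y/N|\le C/N,\qquad |\beta(y)-\beta(y')|\le C|y-y'|/N .
\end{equation}

Let $\Lambda':=100(1+\omega)\Lambda$. The hexagons $\Theta_c:=c+100\Theta$, $c\in\Lambda'$, tile $\CC$. Fix a coloring $\kappa:\Lambda'\to\{-1,0,1\}$ in which adjacent hexagons have different colors. It is invariant under $300\Lambda$. Put
\[
P_c:=\bigcup_{v\in\Lambda\cap\Theta_c^\circ}(H+v),\qquad
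Q_c(r):=\big[10\kappa(c)-r,\ 10\kappa(c)+r\big]^2 .
\]
Adjacent disks $P_c$ are separated by a single row of small hexagons.

Let $\cG$ be the $1$-skeleton of the product of the triangular grid on $\Lambda'$ and the square grid on $100\Z^2$. Every closed large face is a subcomplex of this product. We attach a union of cells to each vertex and each edge of $\cG$.
\begin{itemize}
\item The \emph{block} of the vertex $(c,p)$ is $P_c\times(p+Q_c(49))$.
\item The \emph{neck} of the edge from $(c,p)$ to $(c',p)$ is $E\times(p+[-1,1]^2)$. Here $E$ is the union of the three small hexagons centered at the three middle lattice points of $\Theta_c\cap\Theta_{c'}$.
\item The \emph{neck} of the edge from $(c,p)$ to $(c,p+100e_i)$, where $e_1,e_2$ is the standard basis of $\R^2$, is $P_c\times\big(p+(50+10\kappa(c))e_i+[-1,1]^2\big)$.
\end{itemize}

Blocks and necks are products of two disks. The sides of the large hexagons pass through centers of the $\Theta_c$ and bisect their sides perpendicularly. Reading off the two factors separately, we obtain the following facts.
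\begin{enumerate}
\item[(P1)] Blocks are pairwise disjoint $4$-balls, and so are necks. A neck meets only the blocks of the two ends of its edge, and it meets them in two disjoint $3$-balls of its boundary.
\item[(P2)] Consider a block or a neck, and let $\tau$ be the open large face containing its vertex or its open edge. The cells that meet it have exactly the base labels $z$ with $\tau\subset N(M+z)$. If $\dim\tau\ge2$, the base labels divide it into at most four \emph{sectors}, arranged as the large cells are around $\tau$. Each sector is a $4$-ball, and it meets the cells carrying the base label of an adjacent sector in a $3$-ball.
\item[(P3)] Up to translation, the blocks and necks, together with the base labels of the cells that meet them, belong to a finite list independent of $N$.
\end{enumerate}

\subsection{A forest along the obstacle}

\begin{lem}\label{lemforest}
For all sufficiently large $N$ there is a forest $\cF\subset\cG$ of rooted trees, invariant under $\{0\}\times N\Z^2$, with the following properties.
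\begin{enumerate}
\item[(F1)] The roots lie in $N(\Omega\cap\pt H^*)$ and the other vertices lie in $N(\Omega\setminus H^*)$. The parent of a vertex lies in the closure of the open large face containing that vertex.
\item[(F2)] Every vertex of $\cF$ is within $\eta N/2$ of $NY$.
\item[(F3)] $\cF$ contains every vertex of $\cG$ that is within $4000$ of $NY$ and is not in the interior of $NH^*$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with $\cG/N$. Let $\tau\subset\Omega\setminus H^*$ be an open face and let $0<\ep\le\eta/2$. By compactness there is $\ep'>0$ such that a point of $\overline\tau$ within $\ep'$ of $Y$ is within $\ep/2$ of $Y\cap\overline\tau$. By the convexity of $\overline\tau$ and Lemma \ref{lemZ}(2) for $Y$, such a point is joined to $H^*$ by a path in $\overline\tau$ that stays within $\ep/2$ of $Y$. If $N$ is large and the point is a vertex in $\tau$, we can replace this path by an edge path in $\overline\tau$ that stays within $\ep$ of $Y$, and hence in $\Omega$. Stop it at its first vertex outside $\tau$. That vertex lies in $\pt H^*$ or, if $\dim\tau=4$, possibly in an open $3$-face of $\Omega\setminus H^*$.

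For the $3$-faces use $\ep=\eta/2$. For the $4$-faces use an $\ep$ smaller than the resulting values of $\ep'$. Choose such a path from each vertex required by (F3) in an open $4$-face. Then choose one from each required vertex, and each endpoint just obtained, in an open $3$-face outside $H^*$. Let the roots be the required vertices and the endpoints that lie in $\pt H^*$. For any other vertex on a chosen path, select a path that continues from it with the fewest remaining steps, and let its parent be the next vertex. Passing to the parent lowers either the dimension of the face or this number of steps, so we get a forest. All choices can be made periodically.
\end{proof}

\subsection{The tile}
From now on we fix $N$ and $\cF$ as in Lemma \ref{lemforest}, with
\begin{equation}\label{eqN}
N\ge C_0/\eta .
\end{equation}
Here $C_0$ is an absolute constant, taken large compared with the constants $C$ below. None of those constants depends on $C_0$.

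By (F2) and \eqref{eqeta}, the forests $\cF+Nt$, $t\in\Lambda$, are disjoint. If the cell $M+(v,q)$ lies in a block or a neck of $\cF+Nt$, put
\[
\lambda(v,q):=\big(t,\lfloor q/N\rfloor\big).
\]
For every other cell let $\lambda$ be the base label. Then $\lambda(z+Nz')=\lambda(z)+z'$ for all $z,z'\in L$. Hence
\[
\D:=\lambda^{-1}(0)
\]
is a complete residue system of $L$ modulo $N$, and $\lambda^{-1}(X)=NX+\D$. Let $T$ be the compact set with $NT=T+\D$. Then
\begin{equation}\label{eqsub}
N(T+X)=T+\lambda^{-1}(X)\qquad\text{for all } X\subset L .
\end{equation}
In particular, the closed set $T+L$ equals $N^{-n}(T+L)$ for every $n$, so it is all of $\R^4$.

\begin{lem}\label{lemT}
We have $T\subset B(0,3)$, and $W(X)\cap(T+X^c)=\emptyset$ for every $X\subset L$. If $T+z$ meets $T+z'$, then $M+z$ meets $M+z'$.
\end{lem}

\begin{proof}
The second coordinates of the digits lie in $\{0,\dots,N-1\}^2$, so $T$ lies in the column of $0$. By (F2), $\D/N$ lies within $\eta/2+C/N$ of $M\cup Y$. By \eqref{eqN}, it follows that $T$ lies within $\eta$ of $M\cup Y$. This gives the first assertion and, by \eqref{eqeta}, the second. If $H+t$ and $H+t'$ are disjoint, then $(H^*\cup Y)+t$ and $(H^*\cup Y)+t'$ are at least $3\eta$ apart. This gives the third.
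\end{proof}

\section{A key proposition on one iteration}\label{S:key}

Call $X\subset L$ \emph{regular} if $X$ or $X^c$ is finite and $[X]$ is a PL $4$-manifold with boundary.

\begin{prop}\label{propkey}
Let $X$ be regular and put $X':=\lambda^{-1}(X)$. Then $[X']$ is PL homeomorphic to $[X]$, so $X'$ is regular. Moreover, the following statements hold.
\begin{enumerate}
\item There is a homeomorphism $\varphi:\pt[X']\to\pt[X]$ that multiplies lengths of paths by at most $1/2$ and satisfies $|\varphi(y)-y/N|\le C$. For each $y\in\pt[X']$, some point lies both in every cell containing $\varphi(y)$ and in every cell $M+\lambda(z)$ with $y\in M+z$.
\item There are maps $\rho:[X']\to[X]$ and $\rho':[X]\to[X']$ with $|\rho(y)-y/N|\le C$ and $|\rho'(y)-Ny|\le CN$. The map $\rho'\circ\rho$ is homotopic to the identity of $[X']$ through tracks of diameter at most $CN$. For connected $E\subset[X']$,
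\begin{equation}\label{eqdiam}
\diam\rho(E)\le(\diam E+C)/N .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Give a label the sign $+$ if it lies in $X$, and the sign $-$ otherwise. With the base labels, the union of the $+$ cells is the manifold $\beta^{-1}[X]$. With the labels $\lambda$ it is $[X']$. We pass from one to the other by \emph{moves}. A move changes the sign of a PL $4$-ball $\Delta$ that meets the region of the opposite sign in a $3$-ball of $\pt\Delta$. We call this $3$-ball the \emph{foot} of $\Delta$, and the complementary $3$-ball in $\pt\Delta$ its \emph{cap}. By \cite[Chapter 3]{RS}, a move preserves the PL types of both regions. On their common boundary it replaces the foot by the cap.

Consider a tree of $\cF+Nt$. By (F1) and (P2) we have:
\begin{enumerate}
\item[$(*)$] If a cell meets a block or a neck of the tree, and $z$ is its base label or its label, then $N(M+z)$ contains the root.
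\end{enumerate}
In particular, these blocks and necks lie within $CN$ of the root. Call a vertex or an edge \emph{mixed} if it lies in $N\pt[X]$. By (F1), the parent of a mixed vertex is mixed, and an edge is mixed exactly when its child end is. If the root is not mixed, then no sign changes along the tree, by $(*)$. We treat all the other trees simultaneously in three rounds. In each round the balls $\Delta$ are pairwise disjoint by (P1).

\smallskip\noindent\textbf{Round 1. Blocks of mixed vertices.}
Two sectors of such a block cannot change sign in opposite directions. Otherwise they would lie in different columns, and so would have base labels $(u,q)$ and $(u,q')$ with $u$ adjacent to $t$. The labels
\[
(u,q),\quad (t,q),\quad (t,q'),\quad (u,q')
\]
would then have alternating signs around a $2$-face, and $[X]$ would not be a manifold.

By symmetry, suppose that the changes are from $-$ to $+$, and let $\Delta$ be the union of the sectors that change. If there are two sectors, they have opposite signs and $\Delta$ is one of them. If there are three, they lie in one column, the sector whose base label begins with $t$ is $+$, and $\Delta$ consists of all the $-$ sectors. If there are four, their base labels are as displayed. We may then assume that $(u,q)$ changes, so that $(t,q)$ is $+$. If $(u,q')$ changes too, then $(t,q')$ is $+$ and the foot is the side of $\Delta$ facing $t$. Otherwise the foot is the side facing $(t,q)$, together with the adjoining side facing $(u,q')$ if that label is $+$. By (P2), we have a move in every case.

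\smallskip\noindent\textbf{Round 2. Necks of mixed edges.}
The open edge lies in an open large $3$-face, so the neck has two sectors of opposite signs. As above, at most one of them changes, say from $-$ to $+$. In that case both end blocks are entirely $+$ after Round 1. So the sector meets the $+$ region along its two ends and along the side between them that faces the other sector. This set is a $3$-ball, and we have a move.

\smallskip\noindent\textbf{Round 3. The remaining blocks and necks.}
The vertices that are not mixed form subtrees, each hanging from a mixed vertex by one edge. Fix such a subtree, together with that edge, and let $\tau$ be the open large face containing its top vertex. The large cells containing $\tau$ all have the same sign, say $-$, and they lie in one or two large columns. By (F1) and (P2), every cell meeting a block or a neck of the subtree has base sign $-$. The new sign of a cell in these blocks and necks depends only on its large column.

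So the set $\Delta$ that changes sign is empty, or is the union of all these blocks and necks, or is the part of that union in one of two large columns. If it is nonempty, it consists of $4$-balls glued along $3$-balls in the pattern of a tree. (In the last case connectedness follows from (F1).) Hence $\Delta$ is a $4$-ball. It meets the $+$ region only where the first neck, or half of it, meets the block of the mixed parent. So we have a move, whose foot has bounded size.

\smallskip
After the three rounds the $+$ region is $[X']$. This proves the first assertion.

\smallskip
(1) For each move we choose a homeomorphism from the cap to the foot that fixes their common boundary and multiplies lengths by at most $C$. In Rounds 1 and 2 this is possible by (P3).

In Round 3 the cap may be large, but it contains a collar on its boundary taken from a finite list, namely the lateral boundary of the first neck or half neck. Identify the foot with $[-1,1]^3$ and map this collar onto the shell $1/2\le\|x\|_\infty\le1$, using PL maps from a finite list. Extend over the rest of the cap by any PL homeomorphism onto the inner cube. Then apply the radial homeomorphism that shrinks the inner cube by a factor $\ep$ and stretches the shell linearly along rays. Its Lipschitz constant on the shell is bounded independently of $\ep$. For small $\ep$ the composite has the required property.

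Let $\varphi$ be the composition of these maps for Rounds 3, 2 and 1, followed by $\beta$. By \eqref{eqbeta} and \eqref{eqN}, it multiplies lengths by at most $C/N\le1/2$. If $y$ lies in no block or neck of the forests, then $\varphi(y)=\beta(y)$, and this point is the required common point. Otherwise the maps of the three rounds keep $y$ within the blocks and necks of one tree. By $(*)$, the root of that tree divided by $N$ is the required point. In both cases $|\varphi(y)-y/N|\le C$.

\smallskip
(2) Let $\Xi_0,\dots,\Xi_3$ be the successive $+$ regions. Define $\rho_i:\Xi_i\to\Xi_{i-1}$ by retracting each ball gained in Round $i$ onto its foot. Define $\rho_i':\Xi_{i-1}\to\Xi_i$ by retracting each ball lost in Round $i$ onto its cap. Both maps are the identity elsewhere. Then $\rho_i'\rho_i$ is homotopic to the identity by a homotopy supported in the gained balls. Put
\[
\rho:=\beta\rho_1\rho_2\rho_3,\qquad \rho':=\rho_3'\rho_2'\rho_1'\beta^{-1}.
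\]
All the balls have diameter at most $CN$, which gives everything except \eqref{eqdiam}.

A connected subset of $\Xi_i$ either lies in one gained ball or meets the foot of every gained ball that it meets. Feet have diameter at most $C$. So $\rho_i$ increases the diameter of a connected set by at most $C$, and \eqref{eqdiam} follows from the first inequality in \eqref{eqbeta}.
\end{proof}

\section{Proofs of Theorems \ref{thmmain} and \ref{thmword}}\label{S:proof}

We first identify $\pt T$, and then treat the cases $w=1$ and $w\ne1$. Put
\[
X_n:=\lambda^{-n}(\{0\}),\qquad T':=T+X_0^c .
\]
By \eqref{eqsub}, $N^nT=T+X_n$ and $N^nT'=T+X_n^c$. By Proposition \ref{propkey}, all the sets $X_n$ and $X_n^c$ are regular.

\subsection{The boundary}

\begin{lem}\label{lemsphere}
The set $\pt T=T\cap T'$ is homeomorphic to $S^3$. Its complementary domains are $T^\circ=\R^4\setminus T'$ and $\R^4\setminus T$.
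\end{lem}

\begin{proof}
Let $\varphi_n:\pt[X_{n+1}]\to\pt[X_n]$ be given by Proposition \ref{propkey}(1), and let
\[
g_n:=(\varphi_0\circ\dots\circ\varphi_{n-1})^{-1}:\ \pt M\to\pt[X_n].
\]
Since $|N^{-n}g_n-N^{-n-1}g_{n+1}|\le CN^{-n}$, the maps $N^{-n}g_n$ converge uniformly to a continuous map $g$ on $\pt M$. Let $d_n$ be the path metric on $\pt[X_n]$.

A \emph{pair of level $n$} is a pair $(z,z')\in X_n\times X_n^c$ for which
\[
\Phi(z,z'):=(M+z)\cap(M+z')
\]
is nonempty. These faces are convex, have diameter less than $2$, and cover $\pt[X_n]$.

Let $(z,z')$ be a pair of level $n+1$ and let $y\in\Phi(z,z')$. By Proposition \ref{propkey}(1), $(\lambda z,\lambda z')$ is a pair of level $n$, and its face meets a face of $\pt[X_n]$ containing $\varphi_n(y)$. So $d_n(\varphi_n(y),\Phi(\lambda z,\lambda z'))\le2$. As $\varphi_n$ halves distances, we get for every $y\in\pt[X_{n+1}]$
\begin{equation}\label{eqtrack}
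d_{n+1}\big(y,\Phi(z,z')\big)\le4\quad\Longrightarrow\quad d_n\big(\varphi_n(y),\Phi(\lambda z,\lambda z')\big)\le4 .
\end{equation}

Fix $x\in\pt M$ and $n\ge0$. For each $m>n$, choose a pair of level $m$ whose face contains $g_m(x)$, and apply $\lambda^{m-n}$ to it. By \eqref{eqtrack}, we get a pair of level $n$ whose face is within $4$ of $g_n(x)$. One such pair $(z,z')$ occurs for infinitely many $m$. For these $m$, \eqref{eqsub} shows that $N^{n-m}g_m(x)$ is within $6N^{n-m}$ of both $T+z$ and $T+z'$. Hence
\begin{equation}\label{eqpair}
d_n\big(g_n(x),\Phi(z,z')\big)\le4,\qquad N^ng(x)\in(T+z)\cap(T+z').
\end{equation}

Suppose that $g(x)=g(\tilde x)$, and take pairs as in \eqref{eqpair} for both points. The four tiles contain $N^ng(x)$. By Lemma \ref{lemT} the four cells meet pairwise, and so they have a common point. Thus the two faces meet, and $d_n(g_n(x),g_n(\tilde x))\le12$. It follows that $d_0(x,\tilde x)\le12\cdot2^{-n}$ for all $n$. So $g$ is injective, and $g(\pt M)$ is a $3$-sphere.

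By \eqref{eqpair} with $n=0$, this sphere lies in $T\cap T'$. Conversely, if $y\in T\cap T'$, then $N^ny$ is within $3$ of both $[X_n]$ and $[X_n^c]$, and hence of $g_n(\pt M)$. So $T\cap T'=g(\pt M)$.

Since $T\cup T'=\R^4$, the complement of the sphere is the disjoint union of the open sets $\R^4\setminus T'$ and $\R^4\setminus T$. Both are nonempty, because the first contains $W(X_0)$. By the Jordan--Brouwer theorem they are its two complementary domains, and the sphere is their common boundary. The lemma follows.
\end{proof}

\subsection{The case $w=1$}

\begin{lem}\label{lemtame}
If $w=1$, then $T$ is a tame ball.
\end{lem}

\begin{proof}
Let $\mu$ be a loop in $\R^4\setminus T'$ through a point $x$, with $\diam\mu\le N^{-k-1}$. We show that $\mu$ is null-homotopic in $B(x,CN^{-k})\setminus T'$. The same argument, with $X_n$ and $X_n^c$ interchanged, applies to loops in $\R^4\setminus T$. The lemma then follows from Lemma \ref{lemsphere} and Theorem \ref{thmflat}.

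The distance from $N^n\mu$ to $T+X_n^c$ tends to infinity with $n$. Fix a large $n>k$, so that in particular $\mu_n:=N^n\mu$ lies in the interior of $[X_n]$. With the maps of Proposition \ref{propkey}(2), define loops $\mu_j:=\rho(\mu_{j+1})$ in $[X_j]$ for $j=n-1,\dots,k$. The loop $\mu_k$ lies within $C$ of $N^kx$. By \eqref{eqdiam} and \eqref{eqN},
\[
\diam\mu_k\le N^k\diam\mu+C/N<1/2 .
\]
So the cells of $[X_k]$ that meet $\mu_k$ meet pairwise, and have a common point. Coning to that point, we see that $\mu_k$ bounds a singular disk in $[X_k]\cap B(N^kx,C)$.

Suppose that $\mu_j$ bounds a singular disk in $[X_j]\cap B(N^jx,r)$. Apply $\rho'$ to this disk and add the homotopy between $\rho'\rho(\mu_{j+1})$ and $\mu_{j+1}$. We see that $\mu_{j+1}$ bounds a singular disk in $[X_{j+1}]\cap B(N^{j+1}x,N(r+C))$. Summing a geometric series, we find that $\mu_n$ bounds one in $[X_n]\cap B(N^nx,CN^{n-k})$.

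Push this disk into the interior of $[X_n]$ along a thin collar. The interior deformation retracts onto the union of the dual cells of the simplices not in $[X_n^c]$. Apply this retraction, and then deform the disk into the dual $2$-skeleton and its boundary into the dual $1$-skeleton. Finally apply the map of Lemma \ref{lemY}(1). Each step moves points by at most $C$. The resulting disk lies in $W(X_n)$, so it misses $T+X_n^c$ by Lemma \ref{lemT}. The annulus swept out by its boundary stays within $C$ of $\mu_n$, so it also misses $T+X_n^c$ when $n$ is large. Dividing by $N^n$ gives the required null-homotopy.
\end{proof}

\subsection{The case $w\ne1$}
The next lemma passes linking from one generation of obstacles to the next.

\begin{lem}\label{lemtransfer}
Let $w\ne1$. For every finite $F\subset L$ there is a finite $F'\subset L$ with $(F')^+\subset\lambda^{-1}(F^+)$ and the following property. If a loop $\mu$ is linked with $Y_F$ and $\dist(\mu,Y_F)\ge\eta$, then $N\mu$ is linked with $Y_{F'}$ and $\dist(N\mu,Y_{F'})\ge\eta$.
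\end{lem}

\begin{proof}
Let $V$ be the set of vertices of $\cG$ within $4000$ of $NY_F$. Let $F'$ consist of all $(v,q)\in L$ such that $v\in\Theta_c^\circ$ and $q+[0,1]^2\subset p+Q_c(48)$ for some $(c,p)\in V$. Then the cells of $(F')^+$ lie in the blocks of $V$.

Consider a vertex within $4000$ of $NY_z$, where $z=(t,q)\in F$. If it is not in the interior of $N(H^*+t)$, it belongs to $\cF+Nt$ by (F3). If it is in that interior, it belongs to no forest, by (F1), (F2), \eqref{eqeta} and \eqref{eqN}. In both cases all labels in its block have first coordinate $t$. Their second coordinates lie in $q+\{-1,0,1\}^2$. Hence $(F')^+\subset\lambda^{-1}(F^+)$.

Put
\[
K:=\bigcup_{(c,p)\in V}\Theta_c\times(p+Q_c(47)).
\]
The sets $K$, $F'$ and $Y_{F'}$ lie within $C$ of $NY_F$. So their distance from $N\mu$ is at least $N\eta-C$. By \eqref{eqN}, this exceeds $\eta$ and all the distances required in the lemmas used below.

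\smallskip\noindent\textbf{Step 1. $N\mu$ is linked with $K$.}
Let $K_\infty$ be defined like $K$, but with all vertices of $\cG$ in place of $V$. The two sets agree within distance $3000$ of $NY_F$. By Lemma \ref{lemthin}, it suffices to show that $\R^4\setminus K_\infty$ is $300$-thin.

Let $O_c:=\R^2\setminus(100\Z^2+Q_c(47))$. This is the set of points having a coordinate in the interval $(47,53)+10\kappa(c)$ modulo $100$. The three intervals so obtained are disjoint. Hence for adjacent $c,c'$ the set $O_c\cap O_{c'}$ is a union of disjoint open squares of side $6$, which we call \emph{crossings}. For three mutually adjacent hexagons the intersection is empty. Therefore $\R^4\setminus K_\infty$ is covered by the following open sets:
\begin{enumerate}
\item[(a)] the sets $\Theta_c^\circ\times\big(O_c\cap(p+(-1,101)^2)\big)$, where $p\in100\Z^2$;
\item[(b)] for adjacent $c,c'$, the products of a crossing with the open rhombus spanned by $c$, $c'$ and the side $\Theta_c\cap\Theta_{c'}$.
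\end{enumerate}
These sets have diameter less than $300$. Those in (b) are pairwise disjoint. Those in (a) cover each point at most twice, and they cover a point over a crossing at most once. This completes Step 1.

\smallskip\noindent\textbf{Step 2. $N\mu$ is linked with $Y_{F'}$.}
Every unit triangle of $\Lambda$ in $\Theta_c$ has a vertex in $\Theta_c^\circ$. So $\Theta_c$ is the union of the hexagons $v+\Theta$ with $v\in\Lambda\cap\Theta_c^\circ$. Let $\dist(x,K)\le3\delta_0$. Then $x$ is within $3\delta_0$ of $(v+\Theta)\times(p+Q_c(47))$ for some $(c,p)\in V$ and some such $v$. The ball $B(x,7\delta_0)$ lies over $p+Q_c(48)$, so its intersection with $Z^0+v$ is contained in $Z^0_{F'}$. By \eqref{eqnet} and Lemma \ref{lemthin}, $N\mu$ is linked with $Z^0_{F'}$. It is then linked with $Z_{F'}$ by Lemma \ref{lemZ}(4), and with $Y_{F'}$ by Lemma \ref{lemY}(2).
\end{proof}

Let $F_0:=\{1\}\subset\Lambda\subset L$.

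\begin{lem}\label{lemlimit}
Let $w\ne1$. If a loop $\mu$ in $W(X_0)$ is linked with $Y_{F_0}$, then it is linked with $T+F_0^+$.
\end{lem}

\begin{proof}
The loop misses $T+F_0^+$ by Lemma \ref{lemT}. By \eqref{eqeta} and Lemma \ref{lemtransfer}, there are finite sets $F_n\subset\lambda^{-n}(F_0^+)$ such that $\mu$ is linked with $N^{-n}Y_{F_n}$. The set $Y_{F_n}$ lies within $6$ of $T+F_n$. By \eqref{eqsub}, every singular disk bounded by $\mu$ therefore comes within $6N^{-n}$ of the compact set $T+F_0^+$, for every $n$. So it meets that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmword}]
Part (1) follows from Lemmas \ref{lemT} and \ref{lemsphere}, since a cell meets $7\cdot9-1=62$ other cells. Part (2) is Lemma \ref{lemtame}.

For (3), let $\sigma$ be a triangle of the sphere in Lemma \ref{lemZ}(3), and let $\mu:=\pt\sigma^*$. This loop lies in $W(X_0)\subset T^\circ$ and misses all the balls $R_{\sigma'}$. It has linking number $\pm1$ with the sphere, so it is linked with $Z_{F_0}$. By Lemmas \ref{lemY}(2) and \ref{lemlimit}, it is linked with $T+F_0^+$.

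Given $n$, choose $z\in X_n$ whose first coordinate has the largest real part. Then $F_0^++z\subset X_n^c$. The loop $N^{-n}(\mu+z)$ lies in $T^\circ$ and is linked with
\[
N^{-n}(T+F_0^++z)\subset T'=\R^4\setminus T^\circ .
\]
Hence it is not null-homotopic in $T^\circ$. Its diameter tends to $0$ as $n\to\infty$.

It remains to see that $N$ and $\D$ can be computed. The polyhedron $Z$, the triangulation of Section \ref{S:word}, the charts $R_\sigma$ and the constant $C_0$ do not depend on the input. They can be chosen rational with respect to a basis of $L$, so modulo $L$ they are fixed finite data. Given $G$ and $w$, we triangulate $K_w$ and search for a rational PL map in general position. We then compute $\nu_\sigma$ as a derived neighborhood, and from it $Y$, $W$ and $\eta$. For a given $N$, conditions (F1)--(F3) and \eqref{eqN} concern finitely many vertices modulo the period, and they are decidable. A search through $N=300,600,\dots$ stops by Lemma \ref{lemforest}, and it yields $\lambda$ and $\D$.
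\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By the Novikov--Boone theorem \cite{Nov,Boo}, there is a finitely presented group $G$ whose word problem is undecidable. For a word $w$, take $N$, $\D$ and $T$ from Theorem \ref{thmword}. The set $\D\times\{0,\dots,N-1\}^{d-4}$ is a complete residue system of $\Z^d$ modulo $N$, and its tile is $\widetilde T=T\times[0,1]^{d-4}$.

If $w=1$, a homeomorphism of $\R^d$ carries $\widetilde T$ onto a convex body. So $\widetilde T$ has all four properties. If $w\ne1$, then $\widetilde T^\circ$ contains arbitrarily small loops that are not null-homotopic in it. In a compact manifold, all sufficiently small loops are null-homotopic, and the inclusion of the interior is a homotopy equivalence because the boundary has a collar \cite{Br2}. If $\widetilde T$ were a manifold, its interior as a manifold would be $\widetilde T^\circ$, by invariance of domain. Hence $\widetilde T$ has none of the four properties.

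An algorithm for any one of these properties would therefore solve the word problem in $G$.
\end{proof}

\section{Final comments}\label{S:final}

For the group $G$ just used, the set of words with $w\ne1$ is not recursively enumerable. So, for $d\ge4$, every sound test that certifies by a finite computation that a tile is not a ball fails to detect some tile that is not a ball.

The construction also shows how little a spherical boundary says about the interior of a tile.

\begin{prop}
Every finitely presented group embeds in $\pi_1(T^\circ)$ for some self-similar lattice tile $T\subset\R^4$ whose boundary is homeomorphic to $S^3$.
\end{prop}

\begin{proof}
We may assume that the group $G$ is nontrivial, and we choose $w\ne1$. Let $\sigma$ be a triangle of the sphere in Lemma \ref{lemZ}(3). Then $K_\sigma\subset W(X_0)\subset T^\circ$, which gives a homomorphism $G\to\pi_1(T^\circ)$. In the proof of Lemma \ref{lemY}(2) for $F_0$, attach $K_\sigma$ last. The homomorphism constructed in Lemma \ref{lemattach} is injective on $G\subset\Gamma_1$. So a loop in $K_\sigma$ representing a nontrivial element of $G$ is linked with $Y_{F_0}$. By Lemma \ref{lemlimit}, it is not null-homotopic in $T^\circ$.
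\end{proof}

Two parts of the recognition problem are not settled here. First, \cite[Question 1.2]{DLN} also asks for a way to recognize when $\pt T$ is a manifold. The tiles of Theorem \ref{thmword} all have spherical boundary, so they give no information on this. Second, our proof needs $d\ge4$: an arbitrary $2$-complex can be mapped into $\R^4$ with only isolated double points, and this fails in $\R^3$. We leave the following question open.

\begin{ques}
Is there an algorithm that decides whether an integral self-affine tile in $\R^3$ is a ball?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ale} J.W. Alexander, Remarks on a point set constructed by Antoine, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{10} (1924), 10--12.

\bibitem{BW} C. Bandt and Y. Wang, Disk-like self-affine tiles in $\R^2$, \emph{Discrete Comput. Geom.} \textbf{26} (2001), 591--601.

\bibitem{Bla} W.A. Blankinship, Generalization of a construction of Antoine, \emph{Ann. of Math.} \textbf{53} (1951), 276--297.

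\bibitem{Boo} W.W. Boone, The word problem, \emph{Ann. of Math.} \textbf{70} (1959), 207--265.

\bibitem{Br1} M. Brown, A proof of the generalized Schoenflies theorem, \emph{Bull. Amer. Math. Soc.} \textbf{66} (1960), 74--76.

\bibitem{Br2} M. Brown, Locally flat imbeddings of topological manifolds, \emph{Ann. of Math.} \textbf{75} (1962), 331--341.

\bibitem{CT} G.R. Conner and J.M. Thuswaldner, Self-affine manifolds, \emph{Adv. Math.} \textbf{289} (2016), 725--783.

\bibitem{R3} G.T. Deng, C.T. Liu and S.-M. Ngai, Topological properties of a class of self-affine tiles in $\R^3$, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 1321--1350.

\bibitem{DLN} G.T. Deng, C.T. Liu and S.-M. Ngai, A class of self-affine tiles in $\R^d$ that are $d$-dimensional tame balls, arXiv:2209.03008.

\bibitem{Dube} S. Dube, Undecidable problems in fractal geometry, \emph{Complex Systems} \textbf{7} (1993), 423--444.

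\bibitem{FQ} M.H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series 39, Princeton University Press, Princeton, NJ, 1990.

\bibitem{Gel} G. Gelbrich, Self-affine lattice reptiles with two pieces in $\R^n$, \emph{Math. Nachr.} \textbf{178} (1996), 129--134.

\bibitem{Hut} J.E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem{JK} T. Jolivet and J. Kari, Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.

\bibitem{KLT} T. Kamae, J. Luo and B. Tan, A gluing lemma for iterated function systems, \emph{Fractals} \textbf{23} (2015), 1550019.

\bibitem{LW} J.C. Lagarias and Y. Wang, Self-affine tiles in $\R^n$, \emph{Adv. Math.} \textbf{121} (1996), 21--49.

\bibitem{LRT} J. Luo, H. Rao and B. Tan, Topological structure of self-similar sets, \emph{Fractals} \textbf{10} (2002), 223--227.

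\bibitem{NN} B.H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} \textbf{34} (1959), 465--479.

\bibitem{Nov} P.S. Novikov, On the algorithmic unsolvability of the word problem in group theory, \emph{Trudy Mat. Inst. Steklov.} \textbf{44} (1955).

\bibitem{Qui} F. Quinn, Ends of maps. III. Dimensions 4 and 5, \emph{J. Differential Geom.} \textbf{17} (1982), 503--521.

\bibitem{RS} C.P. Rourke and B.J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, New York, 1972.

\bibitem{Tho} A. Thompson, Thin position and the recognition problem for $S^3$, \emph{Math. Res. Lett.} \textbf{1} (1994), 613--630.

\bibitem{TZ1} J.M. Thuswaldner and S.-Q. Zhang, On self-affine tiles whose boundary is a sphere, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 491--527.

\bibitem{TZ2} J.M. Thuswaldner and S.-Q. Zhang, On self-affine tiles that are homeomorphic to a ball, arXiv:2107.12076.

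\bibitem{VKF} I.A. Volodin, V.E. Kuznetsov and A.T. Fomenko, The problem of discriminating algorithmically the standard three-dimensional sphere, \emph{Russian Math. Surveys} \textbf{29} (1974), no.~5, 71--172.

\end{thebibliography}
\end{document}
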